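\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{Im}

\title{Quadratic repulsion and simple spectrum for sparse random matrices}
\author{Claude}
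\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove tail bounds for the eigenvalue gaps of sparse symmetric random matrices and Erd\H{o}s--R\'enyi graphs of density $p\ge C\log n/n$. The spectrum is simple with probability $1-e^{-cnp}$, as predicted by Lopatto and Luh. We also show that, on average over the bulk, a gap is below $\eps$ times the mean spacing with probability $O(\eps^2)+e^{-cnp}$. When $np\ge n^{\nu}$ the same holds over the whole spectrum. This bounds the smallest gap from below at the order attained by the GOE, which is new even for dense matrices of random signs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The eigenvalues $\lambda_1\le\dots\le\lambda_n$ of a random symmetric matrix repel one another. The strength of this repulsion is measured by the lower tails of the gaps $\delta_i=\lambda_{i+1}-\lambda_i$ and of $\delta_{\min}=\min_i\delta_i$. When the entries have variance one, the mean spacing has order $n^{-1/2}$. For the Gaussian Orthogonal Ensemble (GOE), a bulk gap is below $\eps n^{-1/2}$ with probability of order $\eps^2$, and Feng, Tian, and Wei \cite{FTW} proved that $\delta_{\min}$ has order $n^{-1}$. Repulsion estimates for Wigner matrices with smooth entries go back to Erd\H{o}s, Schlein, and Yau \cite{ESY}. Bourgade \cite{Bou} proved that the smallest gaps are universal under a weak smoothness assumption, and Zhang \cite{Zha} treated complex Hermitian matrices whose entries take sufficiently many values. These results do not determine the smallest gap of a symmetric matrix of random signs.

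For general discrete entries, Tao and Vu \cite{TV} showed that the spectrum is typically simple, and Nguyen, Tao, and Vu \cite{NTV} obtained tail bounds. The strongest such bound that we know for consecutive eigenvalues is due to Campos, Jenssen, Michelen, and Sahasrabudhe. Song and Wang \cite{SW} extended it to entries that are not identically distributed.

\begin{theorem}[{\cite{CJMS2,SW}}]\label{t:dense}
For a symmetric matrix with independent, centered, uniformly subgaussian entries of variance one,
\[
\sup_i\P(\delta_i\le\eps n^{-1/2})\le C\eps+2e^{-cn}\qquad(\eps\ge0).
\]
\end{theorem}

A union bound gives $\delta_{\min}\gtrsim n^{-3/2}$, which falls short of the GOE by a factor $\sqrt n$.

Less is known when each entry is retained only with probability $p$, so that the mean spacing becomes $\sqrt{p/n}$. Luh and Vu \cite{LV} proved simplicity of the spectrum for $np\ge n^\nu$. Lopatto and Luh then obtained the following estimate.

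\begin{theorem}[{\cite[Theorem 2.2]{LL}}]\label{t:LL}
Suppose $np\ge C\log^{7+\nu}n$ and $(np)^{-1/(7+\nu)}\le\alpha\le c/\log n$. For $\eps\ge e^{-1/\alpha}$,
\[
\sup_i\P\Big(\delta_i\le\eps\exp\Big(-C\frac{\log(1/p)}{\log np}\Big)\sqrt{\frac pn}\Big)\le\frac{C\eps}{\alpha}.
\]
\end{theorem}

This bounds the probability of a multiple eigenvalue by $\exp(-\frac12(np)^{1/(7+\nu)})$. Lopatto and Luh suggested that the true bound is $e^{-cnp}$ and that the result should extend to $np\ge C\log n$.

We prove both statements. We also remove the factor $1/\alpha$ from Theorem \ref{t:LL} and, in the bulk, the exponential loss in the scale. Finally, we improve the power of $\eps$ from one to two on average over $i$. This last result is new at every density, and it closes the gap of $\sqrt n$ left by Theorem \ref{t:dense}.

\section{Main Results}

One class of matrices covers both weighted matrices and graphs.

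\begin{definition}\label{d:model}
Let $0<p\le1$ and $K\ge1$. A real symmetric $n\times n$ random matrix $W$ is \emph{$(p,K)$-admissible} if its entries on and above the diagonal are independent and centered, and:
\begin{enumerate}
\item $\E W_{ii}^2\le Kp$, while $\E W_{ij}^2=p$ and $\E W_{ij}^4\le Kp$ for $i\ne j$;
\item $\P(K^{-1}\le|W_{ij}-W_{ij}'|\le K)\ge p/K$ for $i\ne j$, where $W'$ is an independent copy of $W$;
\item $\P(\|W\|>K\sqrt{np})\le e^{-np}$.
\end{enumerate}
\end{definition}

The model of \cite{LL} has entries $\chi_{ij}\xi_{ij}$, where the $\chi_{ij}$ are Bernoulli with mean $p$, the $\xi_{ij}$ are centered with variance one and subgaussian moment at most $B$, and all are independent for $i\le j$. It is admissible with $K=K(B)$ when $np\ge\log n$; see Section \ref{s:models}. We write $\one$ for the all-ones vector.

\begin{theorem}\label{t:main}
There are $C_0,C,c>0$, depending only on $K$, with the following property. Let $W$ be $(p,K)$-admissible with $n\ge2$ and $np\ge C_0\log n$. Let $\beta\in\R$, let $\delta_i$ be the gaps of $M=W+\beta\one\one^T$, and set
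\[
\varrho=\exp\Big(-C\frac{\log(1/p)}{\log(np/\log n)}\Big).
\]
Then, for every $\eps\ge0$,
\begin{align}
\sup_i\ \P\Big(\delta_i\le\eps\varrho\sqrt{p/n}\Big)&\le C\eps+e^{-cnp},\label{e:linear}\\
\sum_i\P\Big(\delta_i\le\eps\varrho\sqrt{p/n}\Big)&\le Cn\eps^2+e^{-cnp}.\label{e:quadratic}
\end{align}
If $\kappa\in(0,1/2)$ and $i$ is restricted to $[\kappa n,(1-\kappa)n]$, both bounds hold with $\varrho=1$ and with constants that also depend on $\kappa$.
\end{theorem}

For $np\ge\log^2n$ we have $\log(np/\log n)\ge\frac12\log np$, so \eqref{e:linear} contains Theorem \ref{t:LL}. The factor $\varrho$ is $n^{-o(1)}$ when $np/\log n\to\infty$, and is bounded below when $np\ge n^\nu$ for fixed $\nu>0$. Replacing $\eps$ by $\eps/\sqrt n$ in \eqref{e:quadratic} gives the following.

\begin{corollary}\label{c:min}
Under the hypotheses of Theorem \ref{t:main},
\[
\P\Big(\delta_{\min}\le\eps\varrho\frac{\sqrt p}{n}\Big)\le C\eps^2+e^{-cnp}.
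\]
In particular, $M$ has simple spectrum with probability at least $1-e^{-cnp}$.
\end{corollary}

The corresponding lower bound on $\delta_{\min}$ in \cite{LL} is $\sqrt p\,n^{-3/2-o(1)}$.

\begin{remark}
The GOE is admissible with $p=1$, so the exponent $2$ and the scale $1/n$ cannot be improved \cite{FTW}. In the model of \cite{LL} with $p\le1/2$, two given rows vanish with probability at least $e^{-4np}$, and this produces a multiple eigenvalue. If $np\le(1-\nu)\log n$, there are two zero rows with high probability. Hence the error term and the range of $p$ are optimal up to constants. We do not determine the best $C_0$, remove $\varrho$ at the spectral edges, or prove the quadratic bound for each individual $i$.
\end{remark}

\begin{theorem}\label{t:graph}
Let $\bar p=p(1-p)$. If $n\bar p\ge C_0\log n$, then Theorem \ref{t:main} and Corollary \ref{c:min} hold for the adjacency matrix of $G(n,p)$, with $\bar p$ in place of $p$.
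\end{theorem}

\subsection{Nodal domains}
Dekel, Lee, and Linial \cite{DLL} asked whether the weak and strong nodal domains of $G(n,p)$ coincide. They do whenever no eigenvector has a zero coordinate. This was proved for constant $p$ in \cite{NTV} and for $n\bar p\ge C\log^{7+\nu}n$ in \cite{LL}.

\begin{corollary}\label{c:nodal}
If $n\bar p\ge C_0\log n$, then with probability at least $1-e^{-cn\bar p}$ no eigenvector of the adjacency matrix of $G(n,p)$ has a zero coordinate.
\end{corollary}

Section \ref{s:strategy} describes the argument and its sources. Sections \ref{s:comp} and \ref{s:incomp} establish the structure of approximate eigenvectors, and Section \ref{s:proofs} deduces the results above.

\section{Proof Strategy}\label{s:strategy}

Delete a row and the corresponding column $X$ from $M$. As in \cite{NTV,LL}, a small gap forces $\ip wX$ to be small for an eigenvector $w$ of the minor. If $w$ has no arithmetic structure, this costs one factor of $\eps$. A small gap also forces a second condition: the quadratic form of $X$ in the reduced resolvent $\Gamma$ of the minor must be close to a prescribed value. We show that the two conditions together cost $\eps^2$, times a weighted sum of the neighboring spacings of the minor. These spacings telescope when we sum over $i$. To treat the two conditions jointly, we use Cauchy--Schwarz decoupling \cite{CTV,Ver} with a Gaussian weight, in the spirit of the tilted decoupling of \cite{CJMS2}.

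Decoupling produces vectors of the form $sw+\theta\Gamma Y$. They are not eigenvectors, but they approximately solve $(W-\lambda)u\in\spn(\one,Y)$. We therefore prove one structure theorem, Proposition \ref{p:structure}, for all approximate solutions of such equations.

The first step is to exclude compressible solutions. We iterate over support sizes, following Basak and Rudelson \cite{BR} and \cite{LV,LL}. Each iteration loses a constant, and this is the source of $\varrho$. In the bulk we avoid the loss by testing the equation against a resolvent. The resolvent estimate comes from a standard local law bootstrap; see \cite{HKM} for much finer results of that kind.

The second step is to exclude solutions with small least common denominator (LCD). We use the LCD of Rudelson and Vershynin \cite{RV} in the randomized form of \cite{LTV}. The regularized LCD used in \cite{Ver,LL} discards a fraction of the rows, which limits both $p$ and the error probability. We instead take three ideas from the dense argument of \cite{CJMS1,CJMS2}: Fourier comparison with a rectangular block, a negative correlation inequality, and splitting according to the rank of the block. (A related comparison is used for exact rank in \cite{LYY}.) Averaging over the vector goes back to Tikhomirov \cite{Tik}. Our contributions at this step are a short proof of the negative correlation inequality that works at every density (Lemma \ref{l:two}), and a volume computation that replaces the nets and second moment estimates of \cite{CJMS1} by a single determinant.

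\section{Compressible Vectors}\label{s:comp}

\subsection{Notation and Fourier estimates}
Throughout, $W$ is admissible, $d=np\ge C_0\log n$, and $\Omega=\{\|W\|\le K\sqrt d\}$. Constants $c,C$ depend only on $K$, and on $\kappa$ where it appears. We choose $C_0$ last. Thus $n$ and $d/\log n$ are as large as needed, and powers of $n$ can be absorbed into $e^{-cd}$. The letter $g$ denotes a standard Gaussian variable or vector.

Let $\Psi$ be the class of functions $\psi(u)=\E(1-\cos\zeta u)$, where $\zeta$ is a random variable with values in $[K^{-1},K]$. Since $2\psi(u)=\E|e^{\ii\zeta u}-1|^2$, the even function $\sqrt\psi$ is subadditive. Also,
\begin{equation}\label{e:psi}
\psi(u)\le\min(2,K^2u^2),\qquad \psi(u)\ge cu^2\ \ (|u|\le1/K),\qquad \E\psi(a+\sigma g)\ge c\min(\sigma^2,1)
\end{equation}
for all $a,\sigma\in\R$. Consequently, if $\cE(x)=\sum_j\psi_j(x_j)$ with $\psi_j\in\Psi$, then $\sqrt\cE$ is subadditive and $K$-Lipschitz.

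For $i\ne j$, define $\psi_{ij}\in\Psi$ by taking $\zeta$ to be $|W_{ij}-W'_{ij}|$ conditioned to lie in $[K^{-1},K]$. Then $|\E e^{\ii uW_{ij}}|^2\le1-p\psi_{ij}(u)/K$, so
\begin{equation}\label{e:cf}
|\E e^{\ii uW_{ij}}|\le e^{-q\psi_{ij}(u)},\qquad q=p/(2K).
\end{equation}
The right side is itself a characteristic function, that of a compound Poisson variable.

For a random vector $Z$, a fixed vector $b$, and a matrix $A\succeq0$, the Gaussian Fourier transform gives
\begin{equation}\label{e:fourier}
\E e^{-\ip{Z-b}{A(Z-b)}/2}\le\E_\theta\big|\E_Ze^{\ii\ip\theta Z}\big|,\qquad\theta=A^{1/2}g.
\end{equation}
Equality holds if $b=0$ and the characteristic function of $Z$ is nonnegative.

If $f\ge0$ is $L$-Lipschitz and $\E f(g)^2\ge\Sigma$, then
\begin{equation}\label{e:conc}
\E e^{-tf(g)^2}\le e^{-t\Sigma/4}+2e^{-\Sigma/(16L^2)}\qquad(t\ge0).
\end{equation}
This is trivial if $\Sigma\le4L^2$. Otherwise the Poincar\'e inequality gives $(\E f)^2\ge3\Sigma/4$, and Gaussian concentration bounds $\P(f\le\sqrt\Sigma/2)$.

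\subsection{Bounds for compressible vectors}
We treat two settings at once. In the \emph{general setting}, $\Lambda=[-2K\sqrt d,2K\sqrt d]$. In the \emph{bulk setting}, $\Lambda=[-(2-\kappa)\sqrt d,(2-\kappa)\sqrt d]$. Fix a deterministic subspace $F\subset\R^n$ of dimension at most two, and put
\[
\res(u)=\min_{\lambda\in\Lambda}\dist\big((W-\lambda)u,F\big).
\]
All estimates are uniform in $F$. Let $v_1^*\ge\dots\ge v_n^*$ be the moduli of the coordinates of $v$, and set
\[
R_k(v)=\Big(\sum_{l\ge k}(v_l^*)^2\Big)^{1/2},\qquad k_0=\lceil1/p\rceil.
\]

\begin{proposition}\label{p:spread}
There are constants $c_0,c_1,C_1>0$ such that the following holds with probability at least $1-e^{-cd}$. Set
\[
\rho=c_0\exp\Big(-C_1\frac{\log(1/p)}{\log(d/\log n)}\Big)\ \text{ in the general setting},\qquad\rho=c_0\ \text{ in the bulk setting}.
\]
Every unit vector $v$ with $\res(v)\le\rho\sqrt p$ has $\tau:=R_{k_0}(v)\ge\rho$. Moreover, at least $c_1n$ of its coordinates, none among the $k_0-1$ largest, have moduli in $[c_1\tau/\sqrt n,\ \tau/(c_1\sqrt n)]$.
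\end{proposition}

Note that $\rho\ge c_0\sqrt p\ge1/n$ once $C_0$ is large. The proof iterates the next lemma.

\begin{lemma}\label{l:step}
There are $\eps_0,c_2>0$ such that the following holds with probability at least $1-e^{-cd}$, for all integers $1\le k\le k_0$ and $k\le m\le n/2$ with $m\log(en/m)\le c_2dk$. If $v$ is a unit vector with $R_k(v)\ge1/n$ and $\res(v)\le\sqrt p\,R_k(v)$, then $R_{m+1}(v)\ge\eps_0R_k(v)$.
\end{lemma}

\begin{proof}
Let $\eps_0\le1/2$, and suppose that $\Omega$ holds and $v$ violates the claim. Let $S$ index the $m$ largest coordinates of $v$, and put $u=\sqrt k\,v_S/R_k(v)$. Then
\begin{equation}\label{e:uset}
\|u\|\le n^2,\qquad 3k/4\le R_k(u)^2\le k.
\end{equation}
Restricting the equation for $v$ to the rows in $S^c$, we find $f\in F$ with $\|f\|\le n^3$ and
\[
\|W_{S^cS}u-f_{S^c}\|\le(3K+1)\eps_0\sqrt{dk}.
\]

Now fix $S$, $f$, and $u$ satisfying \eqref{e:uset}. Then $3k/4\le\sum_l\min(u_l^2,1)\le2k$. For $i\notin S$, let $Z=\sum_{l\in S}\psi_{il}(gu_l)$ with $g$ scalar. By \eqref{e:psi}, $\E Z\ge ck$ and $Z\le C(1+g^2)k$. The Paley--Zygmund inequality gives $\P(Z\ge ck)\ge c$. Since $pk\le2$, it follows that $\E e^{-qZ}\le e^{-cpk}$. The rows of $W_{S^cS}$ are independent, so \eqref{e:cf}, \eqref{e:fourier}, and Markov's inequality yield
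\[
\P\big(\|W_{S^cS}u-f_{S^c}\|^2\le c_3dk\big)\le e^{-c_3dk},
\]
where $c_3$ depends only on $K$.

Cover the $k-1$ largest coordinates separately from the others. This shows that the set \eqref{e:uset} contains an $\eps_0\sqrt k$-net of size at most $2^m(Cn^2/\eps_0)^k(C/\eps_0)^m$. Take also an $\eps_0$-net for $f$. Passing to these nets changes the constant $3K+1$ to $4K+2$. Choose $\eps_0$ with $(4K+2)^2\eps_0^2\le c_3$. The number of triples $(S,u,f)$ is at most
\[
\exp\big(Cm\log(en/m)+Ck\log n\big)\le e^{c_3dk/2}
\]
when $c_2$ is small and $C_0$ is large. A union bound over these triples and over $k,m$ finishes the proof.
\end{proof}

\subsection{The bulk}
In this subsection we work in the bulk setting and assume $d\le n^{1/4}$. Let $H=W/\sqrt d$ and $G(z)=(H-z)^{-1}$, where $z=E+\ii\eta$ and $1/d\le\eta\le1$. Let $G^{(S)}$ be the resolvent of $H_{S^cS^c}$. By the Schur complement formula, $G_{S^cS^c}-G^{(S)}$ has rank at most $|S|$. Its norm is at most $2d$, so
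\begin{equation}\label{e:rank}
\sum_{j\notin S}|G_{jj}-G^{(S)}_{jj}|\le2d|S|.
\end{equation}
Let $\cA(z,a)$ be the event that $\im G_{jj}(z)\ge a$ for at least $n/2$ indices $j$.

\begin{lemma}\label{l:form}
Fix $a>0$. Let $|S|=k\le n/d^2$, and let $u\in\R^S$ have at least $k/2$ coordinates with moduli in $[1,2]$. For fixed $b$, put $Y=W_{S^cS}u-b$. Then, for some $c_a>0$,
\[
\P\big(\cA(z,a)\text{ and }\ip Y{\im G^{(S)}\,Y}\le c_adk\big)\le e^{-c_adk}.
\]
\end{lemma}

\begin{proof}
The matrix $A=\im G^{(S)}\succeq0$ has norm at most $d$ and is independent of $Y$. On $\cA(z,a)$, \eqref{e:rank} shows that $n/4$ of its diagonal entries are at least $a/2$. Condition on any $A$ with this property. Let $S'$ index the coordinates of $u$ with moduli in $[1,2]$, and define $f\ge0$ by
\[
f(g)^2=\sum_{i\notin S}\sum_{l\in S'}\psi_{il}\big((A^{1/2}g)_iu_l\big).
\]
Then $f$ is $2K\sqrt{kd}$-Lipschitz and $\E f^2\ge cnk$, where $c$ now depends on $a$. By \eqref{e:cf}, \eqref{e:fourier}, and \eqref{e:conc},
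\[
\E e^{-\ip Y{AY}/2}\le\E e^{-qf^2}\le e^{-cdk}+2e^{-cn/d}\le3e^{-cdk}.
\]
Markov's inequality gives the claim.
\end{proof}

\begin{lemma}\label{l:law}
There is $a_0=a_0(\kappa)>0$ such that $\P(\cA(z,a_0))\ge1-e^{-d}$ whenever $|E|\le2-\kappa$ and $1/d\le\eta\le1$.
\end{lemma}

\begin{proof}
Let $m_{\rm sc}$ be the root of $m^2+zm+1=0$ in the upper half plane. It satisfies $|m_{\rm sc}|\le1$ and $\im m_{\rm sc}\ge2a_0$ in this region, for some $a_0>0$. Put $a=\min\{a_0/2,(1+(K+2)^2)^{-1}\}$. We claim that
\begin{equation}\label{e:boot}
\P(\cA(z,a)^c)\le e^{-d}\quad\text{implies}\quad\P(\cA(z,a_0)^c)\le e^{-d}.
\end{equation}
This suffices. Indeed, $\Omega\subset\cA(E+\ii,a)$. Also $\eta^{-1}\im G_{jj}$ is decreasing in $\eta$, so $\cA(E+\ii\eta,a_0)\subset\cA(E+\ii\eta',a)$ for $\eta/2\le\eta'\le\eta$. We can therefore descend from $\eta=1$ to $\eta=1/d$.

To prove \eqref{e:boot}, let $X$ be column $j$ of $W$ without its diagonal entry, and let $m=n^{-1}\operatorname{tr}G$. Define $Z_j$ by
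\[
G_{jj}^{-1}=H_{jj}-z-d^{-1}X^TG^{(j)}X=-z-m-Z_j.
\]
Take imaginary parts and apply Lemma \ref{l:form} with $S=\{j\}$. This gives $\max_j|G_{jj}|\le C$ outside an event of probability $e^{-cd}$. Since always $|G_{jj}|\le d$, we get $\E\max_j|G_{jj}|^2\le C$. Computing the conditional variance of $X^TG^{(j)}X$, and using \eqref{e:rank} and $\|G^{(j)}\|_{\rm HS}^2\le nd^2$, we find
\[
\E|Z_j|^2\le\frac C{dn}\sum_{l\ne j}\E|G^{(j)}_{ll}|^2+\frac{Cd^2}n\le\frac Cd.
\]
Averaging the identity $1+(z+m)G_{jj}=-Z_jG_{jj}$ over $j$ gives $\E|1+zm+m^2|\le Cd^{-1/2}$. The other root $1/m_{\rm sc}$ has imaginary part at most $-2a_0$, while $\im m>0$. Hence $\E|m-m_{\rm sc}|\le Cd^{-1/2}$. Next,
\[
|G_{jj}-m_{\rm sc}|\le|1+(z+m_{\rm sc})G_{jj}|\le(|Z_j|+|m-m_{\rm sc}|)\,|G_{jj}|.
\]
It follows that $U=n^{-1}\sum_j|G_{jj}-m_{\rm sc}|$ has mean at most $Cd^{-1/2}$. By \eqref{e:rank}, changing one of the $n$ independent blocks $(W_{ij})_{j\ge i}$ changes $U$ by at most $6d/n$. McDiarmid's inequality gives $\P(U\ge a_0/2)\le e^{-cn/d^2}\le e^{-d}$. Finally, $U<a_0/2$ implies $\cA(z,a_0)$.
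\end{proof}

\begin{lemma}\label{l:bulk}
Let $n_0=\lfloor n/d^2\rfloor$. With probability at least $1-e^{-cd}$, every unit vector $v$ with $\res(v)\le\sqrt p$ satisfies $R_{n_0}(v)\ge1/2$.
\end{lemma}

\begin{proof}
Take $\eta=1/d$, and let $E$ range over an $\eta$-net of $[-2+\kappa,2-\kappa]$. We may assume that $\Omega$ and all the events $\cA(z,a_0)$ hold. Apply Lemma \ref{l:form} to every $S$ with $|S|=k\le n_0$, every such $z$, and $n^{-2}$-nets of the permitted vectors $u$ with $\|u\|\le n$ and of the vectors $b=f_{S^c}$ with $f\in F$, $\|f\|\le n^2$. For each $k$ there are at most $n^{Ck}$ choices. So with probability $1-e^{-cd}$,
\begin{equation}\label{e:uniform}
\ip Y{\im G^{(S)}\,Y}\ge cdk,\qquad Y=W_{S^cS}u-f_{S^c},
\end{equation}
for all these choices. Since $\|\im G^{(S)}\|\le d$, the bound extends from the nets to all such $u$ and $f$ after decreasing $c$.

Given $v$, let $k\le n_0$ maximize $k(v_k^*)^2$. We show that this maximum is at most $C/d$, so we may assume it is at least $1/d$. Let $S$ index the $k$ largest coordinates, and put $u=v_S/v_k^*$. Then $\|u\|\le n$, and by maximality the coordinates of rank between $k/4$ and $k$ have moduli in $[1,2]$. The rows $S^c$ of the equation for $v$ read
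\[
v_k^*Y/\sqrt d=-(H_{S^cS^c}-\lambda/\sqrt d)v_{S^c}+e,\qquad\|e\|\le n^{-1/2}\le\eta,
\]
for some $\lambda\in\Lambda$ and $f\in F$ with $\|f\|\le n^2$. Choose $E$ within $\eta$ of $\lambda/\sqrt d$. Applying $G^{(S)}$ gives $v_k^*\|G^{(S)}Y\|\le4\sqrt d$. Therefore
\[
\ip Y{\im G^{(S)}\,Y}=\eta\|G^{(S)}Y\|^2\le16/(v_k^*)^2.
\]
Comparison with \eqref{e:uniform} proves that $l(v_l^*)^2\le C/d$ for all $l\le n_0$. Summing, $\sum_{l\le n_0}(v_l^*)^2\le C(1+\log n)/d\le3/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:spread}]
Let $Q=d/\log n$. In the general setting, Lemma \ref{l:step} applies to each $k\le k_0$ with $m=\lceil\sqrt Q\,k\rceil$. Starting from $R_1(v)=1$, we reach $k_0$ in at most $2+2\log(1/p)/\log Q$ steps, each losing a factor $\eps_0$. For suitable $c_0,C_1$, the successive lower bounds are all at least $\rho$, so the hypotheses of the lemma persist. Thus $\tau\ge\rho$.

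In the bulk setting with $d>n^{1/4}$, this already bounds $\tau$ below by a constant. If $d\le n^{1/4}$, start instead from Lemma \ref{l:bulk}. For $n_0\le k\le k_0$, Lemma \ref{l:step} applies with $m=\lceil\sqrt d\,k\rceil$, because $\log(en/m)\le3\log d$. Three steps reach $k_0$, so $\tau\ge\eps_0^3/2$.

Finally, apply Lemma \ref{l:step} with $k=k_0$ and $m=\lfloor cn\rfloor\ge2k_0$, where $c$ is small. The coordinates of rank greater than $m$ have squared mass at least $\eps_0^2\tau^2$. Each has modulus at most $\tau/\sqrt{m-k_0}\le C\tau/\sqrt n$. Hence a constant fraction of them exceed $\eps_0\tau/(2\sqrt n)$ in modulus.
\end{proof}

\section{Incompressible Vectors}\label{s:incomp}

\subsection{Small ball probability}
The next lemma shows that a linear and a quadratic constraint can be paid for simultaneously.

\begin{lemma}\label{l:two}
Let $Y$ have independent coordinates with $|\E e^{\ii uY_j}|\le e^{-c_*p\psi_j(u)}$, where $\psi_j\in\Psi$ and $c_*>0$. Put $\cE(x)=\sum_j\psi_j(x_j)$. Let $A\succeq0$ satisfy $\|A\|\le1/p$, and put $\Sigma=\sum_j\min(A_{jj},1)$. For every vector $x$ and $r>0$,
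\[
\E\exp\Big(-\frac{\ip xY^2}{2r^2}-\frac{\ip Y{AY}}2\Big)\le Ce^{-cp\Sigma}\,\E_ge^{-cp\cE(gx/r)},
\]
where $g$ is scalar and $c,C$ depend only on $K$ and $c_*$.
\end{lemma}

\begin{proof}
Let $\theta$ be a centered Gaussian vector with covariance $A$. By \eqref{e:fourier}, it suffices to show for each fixed $y$ that
\[
N:=\E e^{-c_*p\cE(y+\theta)}\le Ce^{-cp\Sigma-cp\cE(y)}.
\]
As a function of a standard Gaussian vector, $\cE(y+\theta)^{1/2}$ is $K/\sqrt p$-Lipschitz. Its second moment is at least $c\Sigma$ by \eqref{e:psi}. So \eqref{e:conc} gives
\[
N\le3e^{-cp\Sigma}.
\]
On the other hand, $\cE(y+\theta)\ge\cE(y)/2-\cE(\theta)$ and $\E\cE(\theta)\le C\Sigma$. Gaussian concentration for $\cE(\theta)^{1/2}$ gives $\E e^{c'p\cE(\theta)}\le2e^{Cp\Sigma}$ for a small constant $c'\le c_*$. Therefore
\[
N\le2e^{Cp\Sigma-c'p\cE(y)/2}.
\]
Take a geometric mean of the two bounds, with a small constant weight on the second.
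\end{proof}

\subsection{Vectors with small LCD}
Fix arbitrary additional functions $\psi_{0j},\psi_{jj}\in\Psi$. Later, $\psi_{0j}$ will describe a deleted column. For $0\le i\le n$ and $J\subset[n]$, put
\[
\cE_{i,J}(x)=\sum_{j\in J}\psi_{ij}(x_j),\qquad\cE_i=\cE_{i,[n]}.
\]
Let $\mathcal U$ be the set of $u\in\R^n$ with $\|u\|\le n^2$ for which there is a set $T$ with $|T|<k_0$ such that $\|u_{T^c}\|\le\sqrt n$ and at least $c_1n$ indices $j\notin T$ satisfy $c_1\le|u_j|\le1/c_1$. We call these indices \emph{regular}.

Set $s_0=c_1/(2K)$. By \eqref{e:psi}, $\cE_i(su)\ge cns^2$ for $u\in\mathcal U$ and $|s|\le s_0$. For a small constant $\alpha>0$, define the LCD by
\[
D(u)=\inf\big\{s\ge s_0:\ \min_{0\le i\le n}\cE_i(su)\le\alpha n\big\}.
\]
Then $D(u)>s_0$ for $u\in\mathcal U$.

\begin{proposition}\label{p:lcd}
There are constants $\alpha,\gamma>0$ such that, with probability at least $1-e^{-n}$, either $\Omega$ fails or no $u\in\mathcal U$ satisfies both $D(u)\le e^{\gamma d}$ and $\res(u)\le1/D(u)$.
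\end{proposition}

\begin{proof}
In this proof $c$ and $C$ do not depend on $\alpha$ or $\gamma$. We choose $\alpha$ small, then $\gamma$ small in terms of $\alpha$, and then $C_0$.

\emph{Step 1: reduction to an integral.} Suppose that $\Omega$ holds and $u$ is such a vector. Round $D(u)$ down to $D\in s_0+n^{-1}\mathbb Z$. The function $s\mapsto\cE_{i,T^c}(su)^{1/2}$ is $K\sqrt n$-Lipschitz, and $T$ contributes at most $2k_0\le\alpha n/5$ to $\cE_i$. Hence $\cE_{i,T^c}(su)\ge4\alpha n/5$ for all $i$ and $s\in[s_0,D]$, while $\cE_{i_0,T^c}(Du)\le2\alpha n$ for some $i_0$.

Put each index of $T^c$ into a set $J$ independently with probability $1/4$. For fixed $i$ and $s\in[s_0,D]$, Chernoff's inequality gives $\cE_{i,J}(su)\ge\alpha n/8$ with probability $1-e^{-c\alpha n}$. We take a union bound over $i$ and over the at most $ne^{\gamma d}$ points of $(s_0+n^{-1}\mathbb Z)\cap[s_0,D]$. It follows that some $J$ has $n/5\le|J|\le n/3$, contains $c_1n/5$ regular indices, and satisfies
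\[
\cE_{i,J}(su)\ge\alpha n/9\qquad\text{for all $i$ and all }s\in[s_0,D].
\]
Let $I=[n]\setminus(T\cup J)$, so that $|I|-|J|\ge n/4$. Set
\[
t=\frac{\sqrt\alpha}{20KD},\qquad r=t\sqrt d.
\]
Then $e^{-2\gamma d}\le t\le c_1/2$.

Write $x=z_J$ and $y=z_I$ for $z\in\R^n$. Let $\mathcal Z$ be the set of $z$ with $\|z_T\|_\infty\le2n^2$, $\|x\|,\|y\|\le2\sqrt n$, and
\begin{align}
\cE_{i,J}(sx)&\ge cn\min(s^2,\alpha)\qquad(i\in I,\ |s|\le D),\label{e:unstr}\\
\cE_{i_0,J}(Dx)&\le3\alpha n.\label{e:str}
\end{align}
The cube $u+[-t,t]^n$ lies in $\mathcal Z$. For $|s|\le s_0$, \eqref{e:unstr} follows from the regular indices. In the remaining cases, moving within the cube changes $\cE_{i,J}(su)^{1/2}$ by at most $KDt\sqrt n=\sqrt{\alpha n}/20$.

Choose $\lambda\in\Lambda$ and $f\in F$ attaining $\res(u)$; then $\|f\|\le n^3$. Round both to nets of mesh $t/n^2$. Every $z$ in the cube now satisfies
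\begin{equation}\label{e:near}
\|(W-\lambda)z-f\|\le5Kr\sqrt n.
\end{equation}
There are at most $C^n$ choices of $(T,J,i_0,D,\lambda,f)$. For each choice, Markov's inequality bounds the probability that such a cube exists by
\begin{equation}\label{e:integral}
(2t)^{-n}\int_{\mathcal Z}\P\big(\eqref{e:near}\text{ holds for }z\big)\,dz.
\end{equation}

\emph{Step 2: comparison with a rectangular matrix.} Let $B$ be an $I\times J$ matrix with independent entries whose characteristic functions are $e^{-q\psi_{ij}}$. Apply \eqref{e:fourier} to the rows in $I\cup J$, and retain only the factors \eqref{e:cf} with $(i,j)\in I\times J$. With $\theta=g/r\in\R^{I\cup J}$, the integrand in \eqref{e:integral} is at most
\[
C^n\,\E\prod_{i\in I,\,j\in J}e^{-q\psi_{ij}(\theta_ix_j+\theta_jy_i)}=C^n\,\E\exp\Big(-\frac{\|Bx\|^2+\|B^Ty\|^2}{2r^2}\Big).
\]
On the ball $\|y\|\le2\sqrt n$ we have $1\le e^{2n-\|y\|^2/2}$. The integral over $y$ is therefore at most $C^n\Theta(x)$, where
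\[
\Theta(x)=\E\Big[e^{-\|Bx\|^2/(2r^2)}\det(\mathrm{Id}+r^{-2}B^TB)^{-1/2}\Big].
\]

\emph{Step 3: the determinant.} We show that \eqref{e:unstr} implies
\begin{equation}\label{e:det}
\Theta(x)\le C^nt^{|I|+|J|}.
\end{equation}
Since $rD=\sqrt{\alpha d}/(20K)$, condition \eqref{e:unstr} gives
\[
\E e^{-cp\cE_{i,J}(gx/r)}\le\E e^{-cg^2/t^2}+e^{-c\alpha d}+\P(|g|>rD)\le Ct+3e^{-c\alpha d}\le Ct.
\]
Let $b_i$ be row $i$ of $B$, and let $P_V$ be the orthogonal projection onto a subspace $V\subset\R^J$. Lemma \ref{l:two} with $A=P_V$ gives
\begin{equation}\label{e:row}
\E\exp\Big(-\frac{\ip{b_i}x^2}{2r^2}-\frac{\|P_Vb_i\|^2}2\Big)\le Cte^{-c_4p\dim V}.
\end{equation}

Reveal the rows in order. At each stage let $V$ be the orthogonal complement of the rows accepted so far, and accept $b_i$ if $\|P_Vb_i\|^2>c_4p\dim V$. Write $m=|J|$, and fix the set of accepted indices, of size $m-k$ with $0\le k\le m$. At least $|I|-m\ge n/4$ rows are rejected, each at a stage where $\dim V\ge k$.

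By \eqref{e:row}, the conditional expectation of $e^{-\ip{b_i}x^2/(2r^2)}$ is always at most $Ct$. With the indicator of rejection inserted, it is at most $Cte^{-c_4p\dim V/2}$. Hence the expectation of $e^{-\|Bx\|^2/(2r^2)}$ over this pattern of acceptances is at most $(Ct)^{|I|}e^{-c_4dk/8}$.

On the same event, the Gram determinant of the accepted rows is at least
\[
\prod_{l=k+1}^mc_4pl\ge e^{-m}(c_4pm)^{m-k}\ge C^{-n}d^{m-k}.
\]
Thus $\det(\mathrm{Id}+r^{-2}B^TB)^{-1/2}\le C^nt^{m-k}$. There are at most $2^n$ patterns, and $t^{-k}e^{-c_4dk/8}\le1$ for small $\gamma$. This proves \eqref{e:det}.

\emph{Step 4: the volume of structured vectors.} Let $\psi\in\Psi$, and let $\sigma_0$ minimize $\psi$ on an interval of length $1/K$. For $\sigma$ in that interval, subadditivity and \eqref{e:psi} give
\[
4\psi(\sigma)\ge\psi(\sigma-\sigma_0)\ge c(\sigma-\sigma_0)^2.
\]
So the integral of $e^{-\psi/\alpha}$ over the interval is at most $C\sqrt\alpha$. Since $D\ge s_0$, summing over intervals yields $\int_\R e^{-\sigma^2-\psi(D\sigma)/\alpha}\,d\sigma\le C\sqrt\alpha$. The set of $x$ satisfying $\|x\|\le2\sqrt n$ and \eqref{e:str} therefore has volume at most $e^{7n}(C\sqrt\alpha)^{|J|}\le C^n\alpha^{n/10}$.

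Combining the steps, \eqref{e:integral} is at most
\[
C^n(4n^2/t)^{|T|}\alpha^{n/10}\le C^n\alpha^{n/10},
\]
because $|T|\le n/d$ and $\log(4n^2/t)\le Cd$. Sum over the $C^n$ choices in Step 1 and take $\alpha$ small.
\end{proof}

\subsection{Eigenvector bound}
We decrease $\gamma$, if necessary, so that $\gamma\le\min(c_1/2,\alpha/4)$.

\begin{proposition}\label{p:structure}
With probability at least $1-e^{-cd}$, every $u\in\R^n$ with $\|u\|\le e^{\gamma d}$ and $\res(u)\le1$ satisfies
\[
p\,\cE_{0,J}(u)\ge c\min(\rho^2p\|u\|^2,\,d)-1\qquad\text{for all $J$ with }|J|\ge(1-\gamma)n.
\]
\end{proposition}

\begin{proof}
Assume that $\Omega$ and the conclusions of Propositions \ref{p:spread} and \ref{p:lcd} hold. We may suppose $\rho^2p\|u\|^2\ge1$. Then $v=u/\|u\|$ has $\res(v)\le\rho\sqrt p$, so $\hat u=\sqrt n\,v/\tau$ belongs to $\mathcal U$. Write $u=s\hat u$, where $s=\tau\|u\|/\sqrt n\le e^{\gamma d}$.

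If $s\le s_0$, the regular indices in $J$ give $\cE_{0,J}(u)\ge cns^2\ge c\rho^2\|u\|^2$. Suppose $s>s_0$. If $D(\hat u)\le s$, then $\res(\hat u)\le1/s\le1/D(\hat u)$, contrary to Proposition \ref{p:lcd}. So $D(\hat u)>s$, and $\cE_{0,J}(u)\ge\alpha n-2\gamma n\ge\alpha n/2$.
\end{proof}

\section{Proofs of Main Results}\label{s:proofs}

\subsection{Proof of the linear bound}\label{s:linear}
For the unrestricted bounds we use the general setting. For the bulk bounds we consider only $i\in[\kappa n,(1-\kappa)n]$, and use the bulk setting with a smaller parameter $\kappa'$, chosen so that $[2-2\kappa',2]$ has semicircle measure less than $\kappa/4$. We may assume $\eps\le1$. Put $\delta=\eps\varrho\sqrt{p/n}$. By monotonicity we may also assume $\delta\ge e^{-\gamma d/10}$, at the cost of an error $e^{-cd}$.

With probability $1-e^{-cd}$, we have $[\lambda_i,\lambda_{i+1}]\subset\Lambda$ whenever $\delta_i\le\delta$, and each principal minor of $M$ of size $n-1$ has at least $n/3$ eigenvalues in $\Lambda$. In the general setting this follows from $\Omega$ and interlacing for rank-one perturbations. In the bulk setting, the expected spectral measure of $W/\sqrt d$ is close to the semicircle law \cite[Theorem 2.9]{BS}: the fourth moment bound supplies Lindeberg's condition, and the diagonal is negligible. Interlacing and McDiarmid's inequality show that the number of eigenvalues in a half-line deviates from its mean by $cn$ with probability at most $e^{-c'n}$. Passing to $M$ or to a minor changes that number by at most two.

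An eigenvector of $M$ with eigenvalue in $\Lambda$ has $\res=0$ for $F=\spn(\one)$. Let $v$ be a unit eigenvector for $\lambda_i$, and set $a=c_1\rho/\sqrt n$. By Proposition \ref{p:spread}, outside an event of probability $e^{-cd}$, $\delta_i\le\delta$ implies that $|v_j|\ge a$ for at least $c_1n$ indices $j$. Hence
\begin{equation}\label{e:average}
\P(\delta_i\le\delta)\le e^{-cd}+\frac1{c_1n}\sum_j\P(\mathcal B_{ij}),\qquad\mathcal B_{ij}=\{\delta_i\le\delta,\ |v_j|\ge a,\ [\lambda_i,\lambda_{i+1}]\subset\Lambda\}.
\end{equation}

Fix $j$. Let $M^\circ$ and $W^\circ$ be the minors obtained by deleting row and column $j$, and let $X$ be column $j$ of $M$ without its diagonal entry. Let $\mu_1\le\dots\le\mu_{n-1}$ be the eigenvalues of $M^\circ$, with orthonormal eigenvectors $w_l$ chosen as functions of $M^\circ$. Put $L_l=\ip{w_l}X$. If $v^\circ$ denotes $v$ without coordinate $j$, the eigenvalue equation gives
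\begin{equation}\label{e:minor}
(\mu_l-\lambda_i)\ip{w_l}{v^\circ}=-v_jL_l.
\end{equation}
By interlacing, $\mu_i\in[\lambda_i,\lambda_{i+1}]$. So on $\mathcal B_{ij}$ we have $\mu_i\in\Lambda$ and
\[
|L_i|\le r:=\delta/a.
\]

The matrix $W^\circ$ is $(p,2K)$-admissible. After adjusting constants, the results of Sections \ref{s:comp} and \ref{s:incomp} apply to it with the same $\Lambda$ and $\rho$. We take $\psi_{0l}$ to be the functions attached by \eqref{e:cf} to the coordinates of $X$. Let $\mathcal G$ be the event that $M^\circ$ has at least $n/3$ eigenvalues in $\Lambda$ and that Propositions \ref{p:spread} and \ref{p:structure} hold for $W^\circ$ with $F=\spn(\one)$. It depends only on $M^\circ$, and $\P(\mathcal G^c)\le e^{-cd}$.

On $\mathcal G\cap\{\mu_i\in\Lambda\}$, apply Proposition \ref{p:structure} to $gw_i/r$ when $|g|\le\sqrt n$. For any constant $c'>0$ this gives
\begin{equation}\label{e:ball}
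\E_ge^{-c'p\cE_0(gw_i/r)}\le C\omega+e^{-cd},\qquad\omega:=\frac r{\rho\sqrt p}=\frac{\eps\varrho}{c_1\rho^2}.
\end{equation}
By \eqref{e:cf} and \eqref{e:fourier}, $\P(\mathcal B_{ij})\le C\omega+e^{-cd}$. We take $\varrho\le(\rho/c_0)^5$, which agrees with the statement of Theorem \ref{t:main} in both settings. Then $\omega\le C\eps$, and \eqref{e:linear} follows from \eqref{e:average}.\qed

\subsection{Proof of the quadratic bound}
We keep the notation above. By \eqref{e:average}, it suffices to show for each $j$ that
\begin{equation}\label{e:goal}
\sum_i\P(\mathcal B_{ij})\le Cn\eps^2+e^{-cd}.
\end{equation}
Condition on $M_{jj}$ and on $M^\circ\in\mathcal G$, and consider $i$ with $\mu_i\in\Lambda$.

\emph{Case I: $|\mu_l-\mu_i|<2\delta$ for some $l\ne i$.} Fix one such $l$. On $\mathcal B_{ij}$, \eqref{e:minor} gives $|L_i|\le r$ and $|L_l|\le3r$. By \eqref{e:fourier}, the conditional probability of this is at most $C\E e^{-q\cE_0(u)}$, where $u=(g_1w_i+g_2w_l)/r$ and $g\in\R^2$. If $\|g\|\le\sqrt n/2$, then $\res(u)\le2a|g_2|\le1$ and $\|u\|\le e^{\gamma d/2}$. Proposition \ref{p:structure} therefore bounds the probability by $C\omega^2+e^{-cd}\le C\eps^2+e^{-cd}$. This is sufficient for \eqref{e:goal}.

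\emph{Case II: $|\mu_l-\mu_i|\ge2\delta$ for all $l\ne i$.} We first derive the second constraint. Define
\[
h(x)=M_{jj}-x-\sum_{l\ne i}\frac{L_l^2}{\mu_l-x}.
\]
Suppose $\mathcal B_{ij}$ holds. Every $x\in[\lambda_i,\lambda_{i+1}]$ is at distance at least $\delta$ from each $\mu_l$ with $l\ne i$. By interlacing, the compression of $M$ to the orthogonal complement of $w_i$ (extended by zero) has an eigenvalue in this interval. By the Schur complement formula, that eigenvalue is a zero of $h$. Throughout the interval, \eqref{e:minor} gives
\[
|h'(x)|\le4|h'(\lambda_i)|=4\Big(1+\sum_{l\ne i}\frac{\ip{w_l}{v^\circ}^2}{v_j^2}\Big)\le\frac4{a^2}.
\]
Hence $|h(\mu_i)|\le r':=4\delta/a^2$. Writing $w=w_i$ and $\Gamma=\sum_{l\ne i}(\mu_l-\mu_i)^{-1}w_lw_l^T$, we have shown that $\mathcal B_{ij}$ implies
\[
|\ip wX|\le r\qquad\text{and}\qquad|\ip X{\Gamma X}-(M_{jj}-\mu_i)|\le r'.
\]
Apply Esseen's inequality to the law of $\ip X{\Gamma X}$ weighted by $e^{-\ip wX^2/r^2}$. This gives
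\begin{equation}\label{e:esseen}
\P_X(\mathcal B_{ij})\le Cr'\int_{|\theta|\le1/r'}|\Phi(\theta)|\,d\theta,\qquad\Phi(\theta)=\E_Xe^{-\ip wX^2/r^2+\ii\theta\ip X{\Gamma X}}.
\end{equation}

\emph{Decoupling.} Let $I$ contain each index of $X$ independently with probability $\gamma/2$, and let $J$ be its complement. Let $X'$ be an independent copy of $X$, and put $Y=X_I-X_I'$. Here restricted vectors are extended by zeros. For fixed $I$, apply Cauchy--Schwarz to the expectation over $X_J$, and use $x^2+y^2=\frac12(x-y)^2+\frac12(x+y)^2$. After averaging over $I$, we obtain
\[
|\Phi(\theta)|^2\le\E\Big[e^{-\ip wY^2/(2r^2)}\,\Big|\E_{X_J}e^{-\ip w{2X_J+X_I+X_I'}^2/(2r^2)}e^{2\ii\theta\ip{X_J}{\Gamma Y}}\Big|\Big].
\]
Write the inner Gaussian factor as a Fourier integral and use \eqref{e:cf}. Then
\begin{equation}\label{e:decoupled}
|\Phi(\theta)|^2\le\E\Big[e^{-\ip wY^2/(2r^2)}e^{-q\cE_{0,J}(u)}\Big],\qquad u=\frac{2g}rw+2\theta\Gamma Y,
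\end{equation}
with $g$ scalar. This vector satisfies
\[
(M^\circ-\mu_i)u=2\theta Y-2\theta\ip wYw,\qquad\|u\|^2=4g^2/r^2+4\theta^2\|\Gamma Y\|^2.
\]

Since $Y$ is independent of $W^\circ$, we can apply Proposition \ref{p:structure} with $F=\spn(\one,Y)$. By Markov's inequality, its conditional probability of failure given $M^\circ$ is at most $e^{-cd}$, except for a set of $M^\circ$ of probability $e^{-cd}$. We remove that set from $\mathcal G$.

At a further additive cost $e^{-cd}$ in \eqref{e:decoupled}, we may assume
\[
|J|\ge(1-\gamma)(n-1),\qquad|g|\le\sqrt n,\qquad\|Y\|\le e^{\gamma d/10},\qquad|\ip wY|\le r\sqrt n.
\]
The third condition uses $\E\|Y\|^2\le2d$, and the fourth uses the Gaussian factor in \eqref{e:decoupled}. For $|\theta|\le1/r'$ we then have $\res(u)\le2r\sqrt n/r'=a\sqrt n/2\le1$. Also $\|u\|\le e^{\gamma d/2}$, because $\|\Gamma\|\le1/(2\delta)$. Applying Proposition \ref{p:structure} and integrating over $g$, we find
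\begin{equation}\label{e:phi}
|\Phi(\theta)|^2\le C\omega\,\E\exp\Big(-\frac{\ip wY^2}{2r^2}-c\rho^2p\theta^2\|\Gamma Y\|^2\Big)+e^{-cd}.
\end{equation}

\emph{Decay in $\theta$.} For $1\le k\le k_1:=\lfloor n/4\rfloor$, consider the $k$ eigenvalues $\mu_l\in\Lambda$, $l\ne i$, closest to $\mu_i$. Let $\Delta_k(i)$ be their largest distance from $\mu_i$, and let $P_k$ be the projection onto their eigenvectors. Put $P_0=0$ and $\Delta_0(i)=0$. By Proposition \ref{p:spread}, each of these eigenvectors has $c_1(n-1)$ coordinates of modulus at least $a$. Summing over coordinates $b$ and over these $k$ indices $l$, we get
\[
\sum_b\min\big((P_k)_{bb},p\big)\ge\sum_l\sum_b\min\big(w_l(b)^2,p/k\big)\ge c\min(\rho^2k,d).
\]
Also $\|P_kY\|\le\Delta_k(i)\|\Gamma Y\|$. So for $|\theta|\ge\theta_k:=C\Delta_k(i)/(\rho p)$, the second term in the exponent of \eqref{e:phi} is at least $\|P_kY\|^2/(2p)$.

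The coordinates of $Y$ are independent, with characteristic functions
\[
1-\tfrac\gamma2\big(1-|\E e^{\ii sX_b}|^2\big)\le e^{-\gamma q\psi_{0b}(s)}.
\]
Lemma \ref{l:two} with $A=P_k/p$, followed by \eqref{e:ball}, now gives
\[
|\Phi(\theta)|\le C\omega e^{-c\min(\rho^2k,d)}+e^{-cd}\qquad(\theta_k\le|\theta|\le1/r',\ 0\le k\le k_1).
\]
Since $\rho^2\ge c_0^2p$, the right side is at most $e^{-cd}$ for $k=k_1$, after decreasing $c$. Substituting in \eqref{e:esseen},
\begin{equation}\label{e:fixedi}
\P_X(\mathcal B_{ij})\le\frac{Cr'\omega}{\rho p}\sum_{k=1}^{k_1}\Delta_k(i)\,e^{-c\min(\rho^2(k-1),d)}+e^{-cd}.
\end{equation}

\emph{Summation over $i$.} Each $\Delta_k(i)$ is at most the sum of the gaps within $k$ places of $\mu_i$ among the eigenvalues in $\Lambda$. Every gap is counted at most $2k$ times, so
\[
\sum_i\Delta_k(i)\le2k|\Lambda|\le Ck\sqrt d.
\]
Moreover, $\sum_{k\le k_1}k\,e^{-c\min(\rho^2(k-1),d)}\le C\rho^{-4}$. Finally, $r'\le C\eps\varrho\sqrt d/\rho^2$ and $\omega\le C\eps\varrho/\rho^2$. The sum of \eqref{e:fixedi} over $i$ is therefore at most
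\[
C\,\frac{\eps^2\varrho^2\sqrt d}{\rho^5p}\cdot\frac{\sqrt d}{\rho^4}+ne^{-cd}=Cn\eps^2\varrho^2\rho^{-9}+ne^{-cd}.
\]
Since $\varrho\le(\rho/c_0)^5$, this proves \eqref{e:goal} and completes the proof of Theorem \ref{t:main}.\qed

\subsection{Admissibility and proof of Theorem \ref{t:graph}}\label{s:models}
Consider first $W_{ij}=\chi_{ij}\xi_{ij}$ with $d\ge\log n$. Condition (1) of Definition \ref{d:model} is immediate. The variable $Z=W_{ij}-W_{ij}'$ satisfies $\E Z^2=2p$, $\E Z^4\le Cp$, and $\P(Z\ne0)\le2p$. Hence $\E[Z^2;\ 1/2\le|Z|\le C']\ge p$ for large $C'$, which gives (2).

For (3), condition on $\chi$, and let $\Delta$ be its largest row sum. Symmetrization and the contraction principle \cite[Lemma 4.6]{LT} bound the $L^d$ norm of $\|W\|$ by $C$ times that of $\|(\chi_{ij}g_{ij})\|$, where $(g_{ij})$ is symmetric with independent standard Gaussian entries. By \cite[Theorem 1.1]{BvH},
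\[
\E_g\|(\chi_{ij}g_{ij})\|\le C\big(\sqrt\Delta+\sqrt{\log n}\big).
\]
Gaussian concentration adds at most $C\sqrt d$ to the $L^d$ norm. Since $\E\Delta^{d/2}\le n(Cd)^{d/2}$, we obtain $(\E\|W\|^d)^{1/d}\le C\sqrt d$. Markov's inequality gives (3).

Now let $A$ be the adjacency matrix of $G(n,p)$, and put $W=A-\E A$. Conditions (1) and (2) hold with parameter $\bar p$. By Jensen's inequality, the moments of $\|W\|$ are at most those of $\|A-A'\|$ for an independent copy $A'$. The matrix $A-A'$ consists of random signs retained with density $2\bar p$, so the preceding argument gives (3). Finally, $A+p\,\mathrm{Id}=W+p\one\one^T$ has the same gaps as $A$.\qed

\subsection{Proof of Corollary \ref{c:nodal}}
Work with $M=A+p\,\mathrm{Id}$ in the general setting, with $d=n\bar p$. Outside an event of probability $e^{-cd}$, the graph is connected, $\Omega$ holds, and all principal minors of size $n-1$ have simple spectrum. An eigenvalue of $M$ outside $\Lambda$ must then be the largest one, and its eigenvector has no zero coordinate by the Perron--Frobenius theorem.

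Suppose instead that $v$ is a unit eigenvector with eigenvalue in $\Lambda$ and $v_j=0$. In the notation of Section \ref{s:linear}, $v^\circ=\pm w_l$ for some $l$ with $\mu_l\in\Lambda$, and $L_l=0$. By \eqref{e:fourier} and \eqref{e:ball}, taken at $\delta=e^{-\gamma d/10}$, this has probability at most $e^{-cd}$ for each pair $(j,l)$. A union bound completes the proof.\qed

\end{document}
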